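\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[divide={2.45cm,*,2.45cm}]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{propn*}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\bo}{\bar{\omega}}
\newcommand{\cH}{\mathcal{H}}
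\newcommand{\cW}{\mathcal{W}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}

\title[A short computation of pro-$p$-Iwahori cohomology]{A short computation of the first pro-$p$-Iwahori cohomology of principal series for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\qp$, and let $\pi$ be a mod-$p$ principal series representation of $\GL_n(F)$. For odd $p$, Kozio\l{} determined the first cohomology of the pro-$p$-Iwahori subgroup with coefficients in $\pi$ as a Hecke module. We give a short proof of this theorem, which is also valid for $p=2$. A dimension shift shows in one step that all graded pieces of the height filtration are parabolically induced. The inducing modules are then read off from the transfer map on a single central root subgroup.
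\end{abstract}

\maketitle

\section{Introduction}

Smooth mod-$p$ representations of a $p$-adic reductive group $G$ are often studied through their invariants under a pro-$p$-Iwahori subgroup $I_1$. These invariants form a module over the pro-$p$-Iwahori--Hecke algebra $\cH$, but taking them is not an exact operation. Schneider \cite{schneider} proved that, for torsion-free $I_1$, the derived functor is an equivalence onto the derived category of a differential graded Hecke algebra. This makes it desirable to know the $\cH$-modules $\HH^i(I_1,\pi)$ for the basic representations $\pi$.

Let $G=\GL_n(F)$ with $F/\qp$ finite. Let $B$ be the upper triangular Borel subgroup, $T$ the diagonal torus, and $\chi$ a smooth character of $T$ over an algebraically closed field of characteristic $p$. The module $\HH^1(I_1,\ind_B^G(\chi))$ was determined for $p\geq 3$ by Kozio\l{} \cite{koziol}, following work of Breuil--Pa\v{s}k\={u}nas on $n=2$ (\cite[Chapter 7]{bp}). The answer involves a filtration $\fil_\bullet$ by heights of roots, with graded pieces $\gr_a$. For a positive root $\beta$, write $M_\beta$ for the smallest standard Levi subgroup having $\beta$ as a root. Let $f$ be the residue degree of $F$. Put $d=n([F:\qp]+1)$ if $F$ contains a primitive $p$-th root of unity, and $d=n[F:\qp]$ otherwise. The purpose of this article is to give a short proof of the following result, which is \cite[Theorem 5.14 and Lemma 5.13]{koziol} when $p$ is odd.

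\begin{thm*}[Theorem \ref{mainthm}]
There are isomorphisms of $\cH$-modules
$$\HH^1\big(I_1,\ind_B^G(\chi)\big)\ \cong\ \fil_1\oplus\bigoplus_{a=2}^{n-1}\gr_a\ \cong\ \fil_1\oplus\bigoplus_{\hgt(\beta)\geq2}\ \bigoplus_{r=0}^{f-1}\ind_{\cH_{M_\beta}}^{\cH}(\fn_{\beta,r}),$$
with $\fn_{\beta,r}$ supersingular. The extension $\fil_1$ of $\gr_1$ by $\gr_0$ is nonsplit exactly when $F=\qp$ and $\chi=\chi^{s_\beta}\overline{\beta}$ for some simple root $\beta$. If $F\neq\qp$, then
$$\HH^1\big(I_1,\ind_B^G(\chi)\big)\ \cong\ \ind_{\cH_T}^{\cH}(\chi)^{\oplus d}\oplus\bigoplus_{\beta\in\Phi^+}\bigoplus_{r=0}^{f-1}\ind_{\cH_{M_\beta}}^{\cH}(\fn_{\beta,r}),$$
and all the $\fn_{\beta,r}$ are supersingular.
\end{thm*}

We obtain closed formulas for the Hecke action on $\fn_{\beta,r}$ (Proposition \ref{formulas}). They also yield the finer description given in \cite[Proposition 5.9]{koziol}.

\begin{propn*}[Proposition \ref{ssing}]
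Let $a=\hgt(\beta)$, and suppose that $a\geq2$ or $F\neq\qp$. Then $\fn_{\beta,r}$ has dimension $(a+1)!/a$. It has a filtration indexed by the stabilizer of $\beta$ in the Weyl group of $M_\beta$, whose graded pieces are cyclic supersingular modules of dimension $a+1$.
\end{propn*}

The proof in \cite{koziol} first computes the Hecke action on every graded piece by means of cocycles, and must then recognize the resulting modules as induced. For $\gr_1$ this is done in an appendix, using the alcove walk basis. For the higher pieces it requires computing right adjoints of parabolic induction along reduced words for translations. We avoid both calculations by proving that the pieces are induced before computing anything about them.

The article is organized as follows. Sections \ref{notation} and \ref{hecke} fix notation and state the general facts on Hecke modules that we use; none of them concerns $\HH^1$. In Section \ref{prinseries} we observe that each step of the height filtration is the kernel of a map
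$$\HH^1\big(I_1,\ind_B^G(\chi)\big)\longrightarrow \HH^1\big(I_1,\ind_V^G(\mathbf{1})\big),$$
where $V$ is a unipotent normal subgroup of $B$. Such a kernel is automatically $\cH$-stable. It is also the cokernel of a map between spaces of \emph{invariants}, so the degree $0$ theorem of Ollivier--Vign\'eras \cite{ov} shows that it is induced as soon as $V$ contains the unipotent radical of a parabolic subgroup. This reduces the problem to the case where $\beta$ is the highest root, which is treated in Section \ref{highest}. The root subgroup $U_\beta$ is then central in the unipotent radical of $B$, and the Hecke action on it collapses to a restriction map and a $q$-th power map. Finally, the splitting of $\fil_1$ over $\qp$ becomes one linear equation in rank one.

No result of \cite{koziol} is used in the proofs, but several ideas come from there: the height filtration and the classes $\eta^w_{\beta,r}$, the filtration of $\fn_{\beta,r}$ by the Bruhat order together with the reason for its stability, the use of the left adjoint to split extensions, and the detection of the nonsplit case by a non-semisimple Hecke operator. Lemma \ref{transfer} is a form of the classical formula for the transfer (\cite[Chapter VII, \S 8]{serre:lf}). Other derived consequences of the Ollivier--Vign\'eras theorem appear in \cite{koziol:funct}, which constructs a spectral sequence for the right adjoint of induction, and in \cite{ss}, which constructs induction for differential graded Hecke modules.

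\section{Notation and Preliminaries}\label{notation}

\subsection{Fields}
Let $p$ be any prime. The field $F$ has ring of integers $\fo$, maximal ideal $\fp=\varpi\fo$, normalized valuation $\val$, and residue field $k_F$ of order $q=p^f$. Thus $\val(q)=[F:\qp]$. If $F=\qp$ we take $\varpi=p$. Reduction modulo $\fp$ is written $y\mapsto\overline{y}$, and elements of $k_F$ occurring in matrices stand for their Teichm\"uller lifts. The coefficient field $C$ is algebraically closed of characteristic $p$, and we fix an embedding $k_F\subset C$. Homomorphisms from profinite groups to $C$ are always continuous.

\subsection{Groups}
We shall apply our results to Levi subgroups as well. So, \textbf{until Subsection \ref{splitsect}, $G$ denotes any standard (block diagonal) Levi subgroup of $\GL_n(F)$.} Let $Z$ be its center and $B=TU$ its upper triangular subgroup. Let $I_1$ be the group of $g\in G\cap\GL_n(\fo)$ which are upper triangular unipotent modulo $\fp$, and set $T_0=T\cap\GL_n(\fo)$ and $T_1=T\cap I_1$. We identify the Weyl group $W_0$ with the permutation matrices in $G$, so that $G=\bigsqcup_{w\in W_0}BwI_1$. The image in $W_0$ of a monomial matrix $g$ is denoted $\bar g$.

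We write $\Phi^+$, $\Phi^-$ and $\Pi$ for the positive, negative and simple roots of $G$. The root $\beta=\alpha_{j,k}:t\mapsto t_j/t_k$ has height $\hgt(\beta)=k-j$, coroot $\beta^\vee$, reflection $s_\beta$, and root subgroup $U_\beta=u_\beta(F)$, where $u_\beta(y)$ is the elementary matrix with entry $y$ in position $(j,k)$. For $t\in T$ put $\overline{\beta}(t)=\overline{\varpi^{-\val(\beta(t))}\beta(t)}$. If $j<k$, then $M_\beta$ has one block on the indices $j,\dots,k$, and its other blocks have size $1$. Its highest root is $\beta$. We let $N_\beta$ be the unipotent radical of the standard parabolic subgroup of $G$ with Levi factor $M_\beta$.

Fix a smooth character $\chi:T\to C^\times$, inflate it to $B$, and put $\chi^{s_\beta}(t)=\chi(s_\beta ts_\beta^{-1})$. For representations, $\ind$ denotes smooth induction, with the group acting by right translation.

\section{Hecke algebras}\label{hecke}

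\subsection{Definitions}
Let $X=C[G/I_1]$ and $\cH=\End_G(X)$. For $g\in G$, the operator $\T_g\in\cH$ sends a coset $g'I_1$ to the sum of the cosets contained in $g'I_1g^{-1}I_1$. For a smooth representation $\pi$ we have
$$\HH^i(I_1,\pi)=\Ext^i_G(X,\pi),$$
with $\Ext$ taken among smooth representations. This is a right $\cH$-module by pullback, and the long exact cohomology sequence is $\cH$-linear. This action is the usual one given by restriction, conjugation and corestriction (\cite[Section 2.3]{koziol:funct}). For a standard Levi subgroup $M\subset G$, the algebra $\cH_M$ is defined in the same way from $I_1\cap M$. The letter $\chi$ also denotes the $\cH_T$-module $\chi^{T_1}$, on which $\T_t$ acts by $\chi(t)^{-1}$.

\subsection{Parabolic induction}
Let $P=MN$ be a standard parabolic subgroup of $G$. Parabolic induction of Hecke modules is the functor $\ind_{\cH_M}^{\cH}(\fv)=\fv\otimes_{\cH_M^+}\cH$. Here $\cH_M^+$ is the positive subalgebra of $\cH_M$, which embeds in $\cH$ and has $\cH_M$ as a localization. We use the following facts.
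\begin{enumerate}
\item[(H1)] The functor $\ind_{\cH_M}^{\cH}$ is exact and fully faithful, and it has an exact left adjoint $L_{\cH_M}^{\cH}$ (\cite[Proposition 4.1]{vig5}, \cite[Lemma 5.2]{abe}, \cite[Theorem 4.1]{ov}).
\item[(H2)] The functor $\ind_P^G$ is exact (\cite[Proposition 4.2]{vigadj}). For every smooth $M$-representation $\sigma$ there is an isomorphism of $\cH$-modules, natural in $\sigma$,
$$\ind_{\cH_M}^{\cH}(\sigma^{I_1\cap M})\cong\ind_P^G(\sigma)^{I_1}.$$
It sends $v\otimes1$ to the invariant function supported on $PI_1$ with value $v$ at $1$ (\cite[Proposition 4.3]{ov}, numbered 4.4 in the preprint).
\end{enumerate}

\subsection{Supersingular modules}\label{sssect}
A finite-dimensional $\cH$-module is called supersingular if its simple subquotients are supersingular in the sense of \cite{vig3}.
\begin{enumerate}
\item[(H3)] If $M\neq G$, then $L_{\cH_M}^{\cH}$ annihilates supersingular modules (\cite[Proposition 5.18]{abe}).
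\end{enumerate}
By (H1), it follows that for $\fn$ supersingular, $M\neq G$, and any $\cH_M$-module $\fv$,
\begin{equation}\label{extzero}
\Ext^1_{\cH}\big(\fn,\ind_{\cH_M}^{\cH}(\fv)\big)\cong\Ext^1_{\cH_M}\big(L_{\cH_M}^{\cH}(\fn),\fv\big)=0.
\end{equation}

We need generators of $\cH$ only when $G=M_\beta$. In that case put $m=\hgt(\beta)+1$ and relabel the indices of the large block as $1,\dots,m$, so that $\beta=\alpha_{1,m}$. Put $\alpha=\alpha_{1,2}$, and consider the elements
$$s=\begin{pmatrix}0&1&\\-1&0&\\&&1_{m-2}\end{pmatrix},\qquad\omega=\begin{pmatrix}0&1_{m-1}\\-\varpi&0\end{pmatrix}$$
of this block. We have $\bo(j)\equiv j-1\pmod m$ and $\omega^m\in Z$, and the group $\widetilde{\Omega}=\langle\omega\rangle T_0Z$ normalizes $I_1$. Set
$$c_s=\sum_{z\in k_F^\times}\T_{\alpha^\vee(z)},\qquad\T_s^*=\T_s-c_s.$$
By \cite[Section 4]{vig1}, the algebra $\cH$ is generated by $\T_s$ and the $\T_\nu$ with $\nu\in\widetilde{\Omega}$, and we have $\T_s^*\T_s=0$ and $\T_s^*\T_t=\T_{sts^{-1}}\T_s^*$ for $t\in T_0Z$. The affine subalgebra $\cH_\aff$ is generated by the $\T_t$ with $t\in T_0$ and the conjugates $\T_\omega^k\T_s\T_\omega^{-k}$.

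By the classification of Ollivier \cite{ollivier} and Vign\'eras (\cite[Corollary 6.13 and Theorem 6.15]{vig3}), a simple module is supersingular if it contains a character of $\cH_\aff$ which is not a twist of the sign or the trivial character. Twists of the sign character are nonzero on every $\T_\omega^k\T_s\T_\omega^{-k}$, and twists of the trivial character are nonzero on every $\T_\omega^k\T_s^*\T_\omega^{-k}$. This gives the following criterion.
\begin{enumerate}
\item[(H4)] A finite-dimensional $\cH$-module is supersingular if it is a sum of characters of $\cH_\aff$, each of which kills some $\T_\omega^k\T_s\T_\omega^{-k}$ and some $\T_\omega^l\T_s^*\T_\omega^{-l}$.
\end{enumerate}

\section{Principal series}\label{prinseries}

Put $\pi=\ind_B^G(\chi)$ and $E=\HH^1(I_1,\pi)$. For a standard Levi subgroup $M$, we write $E_M$ for the analogous $\cH_M$-module $\HH^1(I_1\cap M,\ind_{B\cap M}^M(\chi))$.

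\subsection{Hecke action}
The stabilizer in $B$ of a coset $x=gI_1$ is the pro-$p$ group $B_x=B\cap gI_1g^{-1}$, on which $\chi$ is trivial. In subscripts we often write $g$ in place of $gI_1$.

Represent a class $\psi\in E$ by an extension $0\to\pi\to Y\to X\to0$. If $h\in B$ fixes $v\in X$ and $\chi(h)=1$, choose a lift $\tilde v\in Y$ and set
$$\psi_v(h)=(h\tilde v-\tilde v)(1)\in C.$$
We have $(b\phi)(1)=\chi(b)\phi(1)$ for $b\in B$ and $\phi\in\pi$. Therefore $\psi_v(h)$ does not depend on the lift, each coset $x$ gives a homomorphism $\psi_x:B_x\to C$, and
\begin{equation}\label{equiv}
\psi_{bx}(bhb^{-1})=\chi(b)\psi_x(h)\qquad(b\in B,\ h\in B_x).
\end{equation}
We call $\psi_x$ the \emph{component} of $\psi$ at $x$, and speak of the support of $\psi$ accordingly. If $\tilde e$ lifts the trivial coset, then $\xi(h)=h\tilde e-\tilde e$ is a cocycle on $I_1$ representing $\psi$, and $\psi_g(h)=\xi(g^{-1}hg)(g)$. The Mackey decomposition and Shapiro's lemma (\cite[Chapter I, Proposition 10]{serre:gc}) thus give an isomorphism
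\begin{equation}\label{shapiro}
E\stackrel{\sim}{\longrightarrow}\bigoplus_{w\in W_0}\Hom(B_w,C),\qquad\psi\longmapsto(\psi_w)_w.
\end{equation}

\begin{lemma}\label{transfer}
Let $g\in G$, $x\in G/I_1$ and $h\in B_x$. Let $y$ run through representatives of the $\langle h\rangle$-orbits on the cosets occurring in $\T_g(x)$, and let $k(y)$ be the length of the orbit of $y$. Then
$$(\psi\T_g)_x(h)=\sum_y\psi_y\big(h^{k(y)}\big).$$
In particular, $(\psi\T_\nu)_{g}=\psi_{g\nu^{-1}}$ if $\nu$ normalizes $I_1$.
\end{lemma}

\begin{proof}
Since $\psi\T_g$ is the pullback of $\psi$ along $\T_g$, the left side is $\psi_{\T_g(x)}(h)$. Lift $\T_g(x)$ to $\sum_y\sum_{0\leq j<k(y)}h^j\tilde y$. Applying $h-1$ to this lift gives $\sum_y(h^{k(y)}\tilde y-\tilde y)$.
\end{proof}

\subsection{A basis}
Fix $w\in W_0$. Put $e_{jk}=0$ if $w^{-1}(j)<w^{-1}(k)$, and $e_{jk}=1$ otherwise. Then $B_w$ consists of the $b\in B$ with $(b-1)_{jk}\in\fp^{e_{jk}}$ for all $j\leq k$. For $\beta=\alpha_{j,k}\in\Phi^+$, let $\cW_\beta$ be the set of $w$ for which
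\begin{equation}\label{free}
e_{jl}+e_{lk}>e_{jk}\qquad\text{whenever }j<l<k.
\end{equation}

\begin{lemma}\label{basis}
The space $\Hom(B_w,C)$ is the direct sum of $\Hom(T_1,C)$, inflated along the diagonal part, and the lines spanned by the homomorphisms
$$\eta^w_{\beta,r}:b\longmapsto\big(\overline{\varpi^{-e_{jk}}b_{jk}}\big)^{p^r},$$
where $0\leq r<f$ and $\beta=\alpha_{j,k}$ runs through the positive roots with $w\in\cW_\beta$.
\end{lemma}

\begin{proof}
The inequality in \eqref{free} always holds for $l=j$ and $l=k$. So for $w\in\cW_\beta$ and $b,b'\in B_w$, the $(j,k)$ entry of $(b-1)(b'-1)$ lies in $\fp^{e_{jk}+1}$. Hence $\eta^w_{\beta,r}$ is a homomorphism.

The group $B_w$ is generated by $T_1$ and the subgroups $u_\beta(\fp^{e_{jk}})$. Commutators with $T_1$ show that any homomorphism to $C$ kills $u_\beta(\fp^{e_{jk}+1})$. If $w\notin\cW_\beta$, it kills all of $u_\beta(\fp^{e_{jk}})$, because $[u_{\alpha_{j,l}}(y),u_{\alpha_{l,k}}(y')]=u_\beta(yy')$. The lemma follows by restricting to these generators, since the maps $y\mapsto y^{p^r}$ form a basis of $\Hom(k_F,C)$.
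\end{proof}

By \eqref{shapiro}, we obtain a decomposition of vector spaces
$$E=E^0\oplus\bigoplus_{\beta\in\Phi^+}E^\beta,$$
where $E^0$ collects the copies of $\Hom(T_1,C)$, and $E^\beta$ has basis $\{\eta^w_{\beta,r}:w\in\cW_\beta,\ 0\leq r<f\}$.

\subsection{Height filtration}
Let $\Psi\subset\Phi^+$ satisfy $(\Psi+\Phi^+)\cap\Phi^+\subset\Psi$. The matrices in $U$ whose off-diagonal entries vanish outside $\Psi$ form a normal subgroup $V$ of $B$. The letter $V$ will always denote a subgroup of this kind. Define
$$E[V]=\{\psi\in E:\psi_x(V\cap B_x)=0\text{ for all }x\in G/I_1\}.$$
By \eqref{equiv} it is enough to impose the condition for $x\in W_0$, so
\begin{equation}\label{EV}
E[V]=E^0\oplus\bigoplus_{\beta\in\Phi^+\smallsetminus\Psi}E^\beta.
\end{equation}
For $a\geq0$, the choice $\Psi=\{\beta:\hgt(\beta)>a\}$ defines the step $\fil_a=E[V]$ of the height filtration. We put $\fil_{-1}=0$ and $\gr_a=\fil_a/\fil_{a-1}$. Note that $\fil_{n-1}=E$.

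\begin{lemma}\label{kernel}
The space $E[V]$ is the kernel of the map $E\to\HH^1(I_1,\ind_V^G(C))$ induced by the inclusion $\pi\subset\ind_V^G(C)$. In particular, it is an $\cH$-submodule.
\end{lemma}

\begin{proof}
Let $\xi$ be a cocycle representing $\psi$. If $\xi(h)=h\phi-\phi$ with $\phi\in\ind_V^G(C)$, then $\psi_g(b)=\phi(bg)-\phi(g)=0$ for $b\in V\cap B_g$.

Conversely, let $\psi\in E[V]$. Choose a representative $g$ of each double coset in $V\backslash G/I_1$, and set $\phi(bgh)=\xi(h)(g)$ for $b\in V$ and $h\in I_1$. This is well defined, because for $b\in V\cap B_g$ the cocycle relation gives
$$\xi(g^{-1}bg\cdot h)(g)=\psi_g(b)+\xi(h)(bg)=\xi(h)(g).$$
The cocycle relation also gives $h\phi-\phi=\xi(h)$ for all $h\in I_1$. As $\xi$ vanishes on an open subgroup, $\phi$ is a smooth vector, and so it lies in $\ind_V^G(C)$.
\end{proof}

\subsection{The graded pieces}
The next proposition is the main step.

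\begin{propn}\label{induced}
Let $P=MN$ be a standard parabolic subgroup. For $V\supset N$ there are isomorphisms of $\cH$-modules
$$\ind_{\cH_M}^{\cH}\big(E_M[V\cap M]\big)\cong E[V],$$
compatible with the inclusions obtained by varying $V$.
\end{propn}

\begin{proof}
Put $\sigma=\ind_{B\cap M}^M(\chi)$ and $\tau=\ind_{V\cap M}^M(C)$. By transitivity of induction, $\ind_P^G$ carries the inclusion $\sigma\subset\tau$ to the inclusion $\pi\subset\ind_V^G(C)$. Lemma \ref{kernel}, applied to $M$ and to $G$, therefore gives exact sequences
$$\tau^{I_1\cap M}\longrightarrow(\tau/\sigma)^{I_1\cap M}\longrightarrow E_M[V\cap M]\longrightarrow0,$$
$$\ind_P^G(\tau)^{I_1}\longrightarrow\ind_P^G(\tau/\sigma)^{I_1}\longrightarrow E[V]\longrightarrow0.$$
Apply the exact functor $\ind_{\cH_M}^{\cH}$ to the first sequence. By (H2), its first arrow becomes the first arrow of the second sequence, so the cokernels are isomorphic. The compatibility holds because (H2) and the connecting maps are natural in $\tau$.
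\end{proof}

For $\beta\in\Phi^+$, define an $\cH_{M_\beta}$-module $\fn_\beta$ by the exact sequence
\begin{equation}\label{levises}
0\longrightarrow E_{M_\beta}[U_\beta]\longrightarrow E_{M_\beta}\longrightarrow\fn_\beta\longrightarrow0.
\end{equation}
By Proposition \ref{induced}, the parabolic induction of this sequence is
\begin{equation}\label{indses}
0\longrightarrow E[U_\beta N_\beta]\longrightarrow E[N_\beta]\longrightarrow\ind_{\cH_{M_\beta}}^{\cH}(\fn_\beta)\longrightarrow0.
\end{equation}

\begin{cor}\label{graded}
We have $\gr_0\cong\ind_{\cH_T}^{\cH}(\chi)^{\oplus d}$. For $a\geq1$, the inclusions $E[N_\beta]\subset\fil_a$ for the roots $\beta$ of height $a$ induce an isomorphism
$$\bigoplus_{\hgt(\beta)=a}\ind_{\cH_{M_\beta}}^{\cH}(\fn_\beta)\stackrel{\sim}{\longrightarrow}\gr_a.$$
\end{cor}

\begin{proof}
Proposition \ref{induced} gives $\gr_0=E[U]\cong\ind_{\cH_T}^{\cH}(E_T)$. The operator $\T_t$ acts on $E_T=\Hom(T_1,C)$ by $\chi(t)^{-1}$, and this space has dimension $d$ by \cite[Chapter II, Proposition 5.7]{neukirch}.

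If $\hgt(\beta)=a$, every other positive root of $M_\beta$ has height less than $a$. By \eqref{EV}, we get $E[U_\beta N_\beta]\subset\fil_{a-1}$ and $E[N_\beta]=E[U_\beta N_\beta]\oplus E^\beta$. Since $\fil_a=\fil_{a-1}\oplus\bigoplus_{\hgt(\beta)=a}E^\beta$, the claim follows from \eqref{indses}.
\end{proof}

\section{The highest root}\label{highest}

It remains to describe $\fn_\beta$ and to decide when \eqref{levises} splits. In Subsections \ref{topsect} and \ref{rankone} we take $G=M_\beta$ and use the notation of Subsection \ref{sssect}.

\subsection{The modules $\fn_{\beta,r}$}\label{topsect}
Here $\beta=\alpha_{1,m}$. If $w^{-1}(1)<w^{-1}(m)$, condition \eqref{free} says that no other value of $w^{-1}$ lies between these two. If $w^{-1}(1)>w^{-1}(m)$, it says that all other values do. Hence
$$\cW_\beta=\{w\in W_0:w^{-1}(m)\equiv w^{-1}(1)+1\pmod m\}.$$
Let $w_\circ$ be the longest element of $W_0$, and let $S$ be the stabilizer of $\beta$, that is, the group of permutations fixing $1$ and $m$. The set $\cW_\beta$ is stable under right multiplication by $\bo$, and each orbit contains exactly one $w$ with $w^{-1}(1)=m$. These representatives form the coset $w_\circ S$. Thus the elements of $\cW_\beta$ are written uniquely as
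\begin{equation}\label{Wbeta}
w_\circ\rho\,\bo^k,\qquad\rho\in S,\quad0\leq k<m.
\end{equation}

An element of $\fn_\beta=E/E[U_\beta]$ is determined by the restrictions of its components to $U_\beta$. Fix $0\leq r<f$ and put $\chi_r=\chi\overline{\beta}^{-p^r}$. Let $g$ be a monomial matrix with $\bar g\in\cW_\beta$, and write $U_\beta\cap B_g=u_\beta(\fp^e)$. We let $v_g\in\fn_\beta$ be the element supported on $BgI_1$ whose component at $g$ is
$$u_\beta(\varpi^ey)\longmapsto\overline{y}^{\,p^r}\qquad(y\in\fo).$$
It is a nonzero multiple of the image of $\eta^{\bar g}_{\beta,r}$. Let $\fn_{\beta,r}$ be the span of the $v_g$. By Lemma \ref{basis} it has basis $\{v_w\}_{w\in\cW_\beta}$, and $\fn_\beta=\bigoplus_r\fn_{\beta,r}$.

\begin{propn}\label{formulas}
For $t\in T$ and $\nu\in\widetilde{\Omega}$ we have
\begin{equation}\label{omegaact}
v_{tg}=\chi_r(t)^{-1}v_g,\qquad v_g\T_\nu=v_{g\nu}.
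\end{equation}
Moreover,
\begin{equation}\label{sact}
\begin{aligned}
v_g\T_s&=\begin{cases}v_{gs}&\text{if }\bar g(\alpha)\in\Phi^+\smallsetminus\{\beta\},\\0&\text{if }\bar g(\alpha)=\beta,\end{cases}\\
v_g\T_s^*&=\begin{cases}v_{gs}&\text{if }\bar g(\alpha)=-\beta\text{ and }F=\qp,\\0&\text{in all other cases with }\bar g(\alpha)\in\Phi^-.\end{cases}
\end{aligned}
\end{equation}
In particular, each $\fn_{\beta,r}$ is an $\cH$-submodule of $\fn_\beta$.
\end{propn}

\begin{proof}
Equations \eqref{omegaact} follow from \eqref{equiv} and the last assertion of Lemma \ref{transfer}. For any $g\in G$ we have
\begin{equation}\label{cosets}
\T_s(gI_1)=\sum_{z\in k_F}gu_\alpha(z)s^{-1}I_1,\qquad
\T_s(gsI_1)=gI_1+\sum_{z\in k_F^\times}gu_\alpha(-z)\alpha^\vee(z)sI_1.
\end{equation}
The first formula is the coset decomposition of $I_1s^{-1}I_1$. The second follows from it and the matrix identity $su_\alpha(z^{-1})s^{-1}=u_\alpha(-z)\alpha^\vee(z)su_\alpha(-z)$.

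Now let $g$ be any monomial matrix with $\bar g(\alpha)\in\Phi^+$, and write $U_\beta\cap B_g=u_\beta(\fp^e)$. Then
\begin{equation}\label{levels}
U_\beta\cap B_{gs}=U_\beta\cap B_{gs^{-1}}=\begin{cases}u_\beta(\fp^e)&\text{if }\bar g(\alpha)\neq\beta,\\u_\beta(\fp^{e+1})&\text{if }\bar g(\alpha)=\beta.\end{cases}
\end{equation}
The elements $gu_\alpha(\pm z)g^{-1}$ lie in $U$, so they commute with $U_\beta$. By \eqref{equiv}, deleting the factor $u_\alpha(\pm z)$ from a coset in \eqref{cosets} changes neither its stabilizer in $U_\beta$ nor the component of $\psi\in\fn_\beta$ on that stabilizer.

It follows that all orbits of $h\in U_\beta\cap B_g$ on the first sum in \eqref{cosets} have the same length $k$, and that each of these $q/k$ orbits contributes $\psi_{gs^{-1}}(h^k)$ in Lemma \ref{transfer}. It also follows that $h'\in U_\beta\cap B_{gs}$ fixes every coset in the second sum, and that the terms indexed by $k_F^\times$ contribute $\sum_z\psi_{g\alpha^\vee(z)s}(h')=(\psi c_s)_{gs}(h')$. Therefore
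\begin{equation}\label{key}
(\psi\T_s)_g(h)=\psi_{gs^{-1}}(h^q),\qquad(\psi\T_s^*)_{gs}(h')=\psi_g(h').
\end{equation}

The operator $c_s$ does not enlarge supports, so $\psi\T_s$ and $\psi\T_s^*$ agree outside the support of $\psi$. Taking $\psi=v_g$ in \eqref{key}, we see that $\psi\T_s$ is supported on $BgsI_1$, and that its component at $gs$ is the restriction of $\psi_g$. By \eqref{levels}, this is the first half of \eqref{sact}. Taking $\psi=v_{gs^{-1}}$, we see that $\psi\T_s^*$ is supported on $BgI_1$, and that its component at $g$ is $h\mapsto\psi_{gs^{-1}}(h^q)$. By \eqref{levels}, this vanishes unless $\bar g(\alpha)=\beta$ and $\val(q)=1$. In that case $F=\qp$ and $q=\varpi$, so $\psi\T_s^*=v_g$. This is the second half of \eqref{sact}.
\end{proof}

Let $\leq$ denote the Bruhat order. For $\rho\in S$, let $\fil'_\rho\subset\fn_{\beta,r}$ be the span of the vectors $v_{w_\circ\rho'\omega^k}$ with $\rho'\leq\rho$ and $0\leq k<m$. Put $\gr'_\rho=\fil'_\rho/\sum_{\rho'<\rho}\fil'_{\rho'}$.

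\begin{propn}\label{ssing}
Let $a=\hgt(\beta)=m-1$, and suppose that $a\geq2$ or $F\neq\qp$. Then $\fn_{\beta,r}$ is supersingular of dimension $(a+1)!/a$. The subspaces $\fil'_\rho$ are submodules, and each $\gr'_\rho$ is a cyclic supersingular module of dimension $a+1$. The operators $\T_t$ with $t\in T_0$ act on $\gr'_\rho$ through the characters $\chi_r(wtw^{-1})^{-1}$, for $w\in w_\circ\rho\langle\bo\rangle$.
\end{propn}

\begin{proof}
The dimensions follow from \eqref{Wbeta}. By \eqref{omegaact}, $\fil'_\rho$ is stable under the $\T_\nu$, and $T_0$ acts as stated.

Let $w=w_\circ\rho\,\bo^k$. Then $w(\alpha)=w_\circ\rho(\alpha')$, where $\alpha'=\bo^k(\alpha)\in\Pi\cup\{-\beta\}$. If $w(\alpha)=-\beta$, then $\alpha'=\beta$, which forces $a=1$. Under our hypothesis, \eqref{sact} therefore shows that $v_w\T_s$ is a multiple of $v_w$ unless $w(\alpha)\in\Phi^+\smallsetminus\{\beta\}$. In that case $\alpha'$ is simple and $\rho(\alpha')\in\Phi^-$. So $\rho s_{\alpha'}<\rho$, and $\rho s_{\alpha'}\in S$ because $S$ is generated by simple reflections. As $w\bar s=w_\circ\rho s_{\alpha'}\bo^k$, we get $v_w\T_s\in\fil'_{\rho s_{\alpha'}}$. Hence the $\fil'_\rho$ are submodules, and the images $b_k$ of $v_{w_\circ\rho\omega^k}$ in $\gr'_\rho$ are eigenvectors of $\T_s$.

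The operator $\T_\omega$ permutes the lines $Cb_k$ cyclically. So $\gr'_\rho$ is cyclic, and each of these lines is a character of $\cH_\aff$. We have $w_\circ\rho\,\bo(\alpha)=\beta$ and $w_\circ\rho(\alpha)\in\Phi^-$, so \eqref{sact} gives $b_1\T_s=0$ and $b_0\T_s^*=0$. Conjugating by powers of $\T_\omega$, we see that (H4) applies to $\gr'_\rho$.
\end{proof}

\begin{rmk}
These are the modules appearing in \cite{koziol}, although we do not need this. For simple $\beta$, Proposition \ref{formulas} written in the basis $v_1,-v_s$ gives the formulas that define $\fn_{F,\beta,r}$ in \cite[Section 4.5]{koziol}. For $\hgt(\beta)\geq2$, the module of \cite[Section 5.3]{koziol} is realized inside $\gr_{\hgt(\beta)}$ for $\GL_n(F)$, as the span of the $\eta^w_{\beta,r}$ with $w\in M_\beta$, with $\cH_{M_\beta}^+$ acting through its embedding. By the explicit form of (H2), the isomorphism of Proposition \ref{induced} sends $\eta^w_{\beta,r}\otimes1$ to $\eta^w_{\beta,r}$. Thus $v\mapsto v\otimes1$ identifies the two modules over $\cH_{M_\beta}^+$, and hence over its localization $\cH_{M_\beta}$.
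\end{rmk}

\subsection{Rank one over $\qp$}\label{rankone}
We now treat the case excluded from Proposition \ref{ssing}.

\begin{lemma}\label{qpsplit}
Suppose that $\beta$ is simple and $F=\qp$. Then \eqref{levises} is nonsplit if and only if $\chi=\chi^{s_\beta}\overline{\beta}$.
\end{lemma}

\begin{proof}
Here $m=2$, $\alpha=\beta$, $r=0$ and $E[U_\beta]=\fil_0$. Put $\mu=\chi\circ\beta^\vee$. Let $\varepsilon=1$ if $\mu(z)=\overline z$ for all $z\in\zp^\times$, and let $\varepsilon=0$ otherwise. Since $\chi/\chi^{s_\beta}=\mu\circ\beta$ and $\beta:T\to\qp^\times$ is surjective, the condition $\chi=\chi^{s_\beta}\overline{\beta}$ means that $\varepsilon=1$ and $\mu(p)=1$.

For a monomial matrix $g$ and $\theta\in\Hom(T_1,C)$, we define two classes supported on $BgI_1$. The class $\eta_g$ is the lift of $v_g$ whose component at $g$ kills $T_1$. The class $\theta_g\in\fil_0$ has component $\theta$ at $g$. Both satisfy \eqref{omegaact}, with $\chi$ in place of $\chi_0$ in the case of $\theta_g$.

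For $t\in T_1$ put $t'=1-\beta(t)^{-1}\in p\zp$ and $\lambda(t)=\overline{t'/p}$. Then $\lambda$ is a nonzero element of $\Hom(T_1,C)$. We have $u_\beta(-z)tu_\beta(z)=tu_\beta(t'z)$, so $t$ fixes every coset in \eqref{cosets} when $g=1$. Lemma \ref{transfer} and \eqref{equiv} now give, for $\psi\in E$,
\begin{equation}\label{torus}
(\psi\T_s)_1(t)=\sum_{z\in k_F}\psi_{s^{-1}}\big(u_\beta(t'z)\big),\qquad
(\psi\T_s^*)_s(t)=\psi_1(t)-\sum_{z\in k_F^\times}\mu(z)\,\psi_s\big(u_\beta(t'z^{-1})\big).
\end{equation}
Together with \eqref{sact}, this shows that
$$\eta_1\T_s=0,\qquad\theta_1\T_s=\theta_s,\qquad\theta_s\T_s^*=0.$$
Put $\theta^\flat=\theta_1\T_s^*=\theta_s-\theta_1c_s$, and note that $\theta_1c_s$ is a multiple of $\theta_1$. Each element of $\fil_0$ has the form $\theta'_1+\theta^\flat$, and $\T_s$ sends it to $\theta'_s$. So the kernel of $\T_s$ on $\fil_0$ consists of the classes $\theta^\flat$. The class $\eta_s\T_s^*-\eta_{s^2}$ lies in this kernel, by \eqref{sact} and the relation $\T_s^*\T_s=0$. By \eqref{torus}, its component at $s$ is $-\lambda\sum_{z\neq0}\mu(z)z^{-1}=\varepsilon\lambda$. Hence
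$$\eta_s\T_s^*=\eta_{s^2}+\varepsilon\lambda^\flat=\mu(-1)\eta_1+\varepsilon\lambda^\flat.$$

Let $t_p=\mathrm{diag}(1,p)$ in the block of size $2$, so that $\omega=t_ps$ and $s\omega=t_p\beta^\vee(-p)$. Put $A=\chi(t_p)\mu(-1)\T_\omega\T_s^*$. The formulas above give $\theta_1A=0$ and
$$\eta_1A=\eta_1-\varepsilon\lambda^\flat,\qquad\theta^\flat A=\theta_sA=\mu(p)^{-1}\theta^\flat.$$
In $\fn_\beta$ we have $v_1\T_s=0$ and $v_1A=v_1$. A section of \eqref{levises} must therefore send $v_1$ to a class $\eta=\eta_1+\theta^\flat$ with $\eta A=\eta$, that is, with
\begin{equation}\label{linear}
\big(\mu(p)^{-1}-1\big)\theta=\varepsilon\lambda.
\end{equation}
This is impossible if $\varepsilon=1$ and $\mu(p)=1$.

In all other cases \eqref{linear} has a solution, and we choose $\theta=0$ if $\varepsilon=0$. For $t\in T_0Z$, the operator $\T_t$ acts on $\eta_1$ by $\chi_0(t)^{-1}$ and on $\theta^\flat$ by $\chi^{s_\beta}(t)^{-1}$. These scalars agree if $\varepsilon=1$, so $\eta$ is always an eigenvector of $\T_t$. Since $\omega^2\in Z$, $\eta\T_s=0$ and $\eta A=\eta$, the span of $\eta$ and $\eta\T_\omega$ is an $\cH$-submodule. It maps isomorphically onto $\fn_\beta$.
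\end{proof}

\subsection{Splitting the height filtration}\label{splitsect}
We return to $G=\GL_n(F)$.

\begin{thm}\label{mainthm}
Let $p$ be any prime, and let $\fn_{\beta,r}$ be the $\cH_{M_\beta}$-modules of Proposition \ref{formulas}.
\begin{enumerate}[(a)]
\item There are isomorphisms of $\cH$-modules
$$\HH^1\big(I_1,\ind_B^G(\chi)\big)\ \cong\ \fil_1\oplus\bigoplus_{a=2}^{n-1}\gr_a\ \cong\ \fil_1\oplus\bigoplus_{\hgt(\beta)\geq2}\ \bigoplus_{r=0}^{f-1}\ind_{\cH_{M_\beta}}^{\cH}(\fn_{\beta,r}).$$
The modules $\fn_{\beta,r}$ occurring here are supersingular, with the structure given in Proposition \ref{ssing}.
\item The sequence $0\to\gr_0\to\fil_1\to\gr_1\to0$ is nonsplit if and only if $F=\qp$ and $\chi=\chi^{s_\beta}\overline{\beta}$ for some $\beta\in\Pi$.
\item If $F\neq\qp$, then every $\fn_{\beta,r}$ is supersingular, and
$$\HH^1\big(I_1,\ind_B^G(\chi)\big)\ \cong\ \ind_{\cH_T}^{\cH}(\chi)^{\oplus d}\oplus\bigoplus_{\beta\in\Phi^+}\bigoplus_{r=0}^{f-1}\ind_{\cH_{M_\beta}}^{\cH}(\fn_{\beta,r}).$$
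\end{enumerate}
\end{thm}

\begin{proof}
Let $\beta$ have height $a\geq1$, and suppose that $a\geq2$ or $F\neq\qp$. Then $\fn_\beta=\bigoplus_r\fn_{\beta,r}$ is supersingular by Proposition \ref{ssing}. The module $E_{M_\beta}[U_\beta]$ is step $a-1$ of the height filtration for $M_\beta$. By Corollary \ref{graded} applied to $M_\beta$, it is a successive extension of modules induced from proper Levi subgroups of $M_\beta$. So \eqref{levises} splits by \eqref{extzero}, and hence \eqref{indses} splits. By Corollary \ref{graded}, the sum of these splittings over all $\beta$ of height $a$ is a section of $\fil_a\to\gr_a$. With the description of $\gr_a$ in that corollary, this proves (a) and (c), and also (b) when $F\neq\qp$.

Now let $F=\qp$. For simple $\beta$ we have $U_\beta N_\beta=U$, so \eqref{indses} is the pullback of the sequence in (b) to the summand of $\gr_1$ indexed by $\beta$. The sequence in (b) therefore splits if and only if \eqref{indses} splits for every $\beta\in\Pi$. As induction is fully faithful, \eqref{indses} splits if and only if \eqref{levises} does. Lemma \ref{qpsplit} completes the proof.
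\end{proof}

\begin{thebibliography}{Vig16b}

\bibitem[Abe19]{abe}
N.~Abe, \emph{Parabolic inductions for pro-$p$-Iwahori Hecke algebras}, Adv. Math. \textbf{355} (2019); arXiv:1612.01312.

\bibitem[BP12]{bp}
C.~Breuil and V.~Pa\v{s}k\={u}nas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[Koz19]{koziol}
K.~Kozio\l, \emph{The first pro-$p$-Iwahori cohomology of mod-$p$ principal series for $p$-adic $\GL_n$}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1237--1288. Numbering follows arXiv:1708.03014.

\bibitem[Koz20]{koziol:funct}
K.~Kozio\l, \emph{Functorial properties of pro-$p$-Iwahori cohomology}, arXiv:2008.01757.

\bibitem[Neu99]{neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren Math. Wiss. \textbf{322}, Springer, 1999.

\bibitem[Oll14]{ollivier}
R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014), 1071--1111.

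\bibitem[OV18]{ov}
R.~Ollivier and M.-F.~Vign\'eras, \emph{Parabolic induction in characteristic $p$}, Selecta Math. (N.S.) \textbf{24} (2018), 3973--4039; arXiv:1703.04921.

\bibitem[SS20]{ss}
S.~Scherotzke and P.~Schneider, \emph{Derived parabolic induction}, arXiv:2009.03837.

\bibitem[Sch15]{schneider}
P.~Schneider, \emph{Smooth representations and Hecke modules in characteristic $p$}, Pacific J. Math. \textbf{279} (2015), 447--464.

\bibitem[Ser79]{serre:lf}
J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[Ser97]{serre:gc}
J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Vig15]{vig5}
M.-F.~Vign\'eras, \emph{The pro-$p$ Iwahori Hecke algebra of a reductive $p$-adic group V (parabolic induction)}, Pacific J. Math. \textbf{279} (2015), 499--529.

\bibitem[Vig16a]{vig1}
M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. \textbf{152} (2016), 693--753.

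\bibitem[Vig16b]{vigadj}
M.-F.~Vign\'eras, \emph{The right adjoint of the parabolic induction}, in Arbeitstagung Bonn 2013, Progr. Math. \textbf{319}, Birkh\"auser, 2016.

\bibitem[Vig17]{vig3}
M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III (spherical Hecke algebras and supersingular modules)}, J. Inst. Math. Jussieu \textbf{16} (2017), 571--608.

\end{thebibliography}

\end{document}
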